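# Exact Stability Radius and Certified Counting of Solitons under Rapidly Decreasing Initial Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately an initial pulse of the focusing nonlinear Schrödinger equation must be known in order to fix its number of solitons. The $L^1$ distance to the pulses with a different number is exactly $\arcsin\min|a(\xi)|$, where $a$ is the scattering coefficient on the real axis. We then construct a method that computes the scattering data with a proved error bound and certifies the number of solitons. For an analytic pulse with time–bandwidth product $n$ and tolerance $\varepsilon$, it takes $O(n\ln(n/\varepsilon))$ samples and $O(n\ln^3(n/\varepsilon))$ operations. For analytic pulses and for every finite smoothness, the number of samples is optimal up to an absolute constant.

## 1. Introduction

The nonlinear Schrödinger equation (NLSE) describes pulses in optical fibers and matter waves in attractive Bose–Einstein condensates. A generic localized pulse separates into solitons and dispersing radiation. In the inverse scattering transformation, the solitons correspond to the zeros of a scattering coefficient $a(\xi)$ in the upper half plane [1–3].

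The number of these zeros is known explicitly for special pulses, such as the hyperbolic secant [4] and real single-lobe profiles [5]. Klaus and Shaw also proved that there is no soliton if the area $\|\psi\|_1=\int|\psi|\,dx$ is at most $\pi/2$, and that this constant is best possible [6]. A general pulse has to be treated numerically.

Fujishima and Yajima [7] proposed to replace the pulse by a staircase and to sum the discretized Neumann series by a matrix inversion for each $\xi$. They read off the number of solitons from a plot of $|a(\xi)|$ over the upper half plane. Their predictions agreed with direct integration in several examples, but came with no error bound. One of their examples has a zero only one grid step above the real axis, where the decision is delicate.

Much faster methods are available. Products of transfer matrices [8] can be formed in almost linear time [9], and such schemes have reached the sixth [10] and recently the eighth order [11]. Multiplication in the Chebyshev basis was used for this purpose in Refs. 11 and 12. A spectrally accurate method is also known, but it requires a separate solution for each $\xi$ [13]. The zeros are counted by the argument principle [14–16]. This count depends on the choice of a spectral window and a grid, and the phase of $a$ can still wind far outside the window that contains the radiation [16]. To our knowledge, none of these methods guarantees that the count is correct, and the accuracy needed for a correct count has not been determined.

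In this paper we settle both questions.

- The number of solitons is unchanged by every perturbation of area less than $\rho=\arcsin\min_{\xi\in\mathbb R}|a(\xi)|$. If any larger area is allowed, arbitrarily many solitons can be created (Theorem 1). The Klaus–Shaw constant $\pi/2$ is the value of $\rho$ at the zero pulse.
- We give a method of arbitrary order and almost linear cost. Its count is always correct, and it returns one whenever $\rho$ is at least four times the tolerance (Theorem 2).
- Every deterministic method with these guarantees needs as many samples, up to an absolute constant (Theorem 3).

Section 2 fixes the notation and the discretization. Section 3 derives the stability radius. Section 4 develops the method and proves its optimality. Section 5 treats single and double pulses and the effect of external potentials, and Sect. 6 contains concluding remarks.

## 2. Mathematical Preliminaries

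### 2.1 Inverse scattering transformation

We consider the NLSE
$$i\psi_t=-\psi_{xx}-2|\psi|^2\psi \tag{1}$$
and its Zakharov–Shabat problem
$$\Psi_x=S\Psi,\qquad S=\begin{pmatrix}-i\xi&i\psi^*\\ i\psi&i\xi\end{pmatrix}. \tag{2}$$
A *pulse* means any complex function $\psi\in L^1(\mathbb R)$. Matrix norms are operator norms. We write $T$ for the transfer matrix of Eq. (2) across an interval. The Hermitian part of $S$ is $\mathrm{diag}(\mathrm{Im}\,\xi,-\mathrm{Im}\,\xi)$. Hence $T$ is unitary for real $\xi$, and across an interval of length $\ell$
$$\|T\|\le e^{\ell|\mathrm{Im}\,\xi|}, \tag{3}$$
whatever the amplitude of the pulse.

For real $\xi$, removing the free oscillation from Eq. (2) gives
$$Y_x=UY,\qquad U=\begin{pmatrix}0&i\psi^*e^{2i\xi x}\\ i\psi e^{-2i\xi x}&0\end{pmatrix}.$$
The scattering coefficients are defined by
$$Y(-\infty)=1,\qquad Y(+\infty)=\begin{pmatrix}a&-b^*\\ b&a^*\end{pmatrix},\qquad |a|^2+|b|^2=1 .$$
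For a pulse supported in $[0,L]$, we have $a=e^{i\xi L}T_{11}$ and $b=e^{-i\xi L}T_{21}$.

We use the following standard facts [2,3]. The function $a$ is analytic for $\mathrm{Im}\,\xi>0$, is continuous up to the real axis, and tends to $1$ at infinity in the closed half plane. For compactly supported pulses, $a$ and $b$ are entire. Under Eq. (1) with Schwartz data, $a_t=0$ and $b_t=-4i\xi^2b$.

The *number of solitons* $N(\psi)$ is the number of zeros of $a$ with $\mathrm{Im}\,\xi>0$, counted with multiplicity. If $a$ has no real zero, then $N$ is finite and
$$2\pi N=\Delta_{\mathbb R}\arg a, \tag{4}$$
where $\Delta$ denotes the increment of a continuous argument. We define
$$\rho(\psi)=\arcsin\min_{\xi\in\mathbb R}|a(\xi)|\in[0,\pi/2]. \tag{5}$$
Generic pulses have $\rho>0$ [17].

### 2.2 Discretization of the initial wave packet

Fix a tolerance $0<\varepsilon\le1/20$. We assume that $\|\psi-\chi\|_1\le\varepsilon$, where $\chi$ can be sampled, vanishes outside $I=[0,L]$, is of class $C^k$ on $I$, and satisfies
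$$|\chi^{(j)}(x)|\le j!\,B^{j+1}\qquad(x\in I,\ 0\le j\le k). \tag{6}$$
Every pulse has such an approximation. For a smooth, rapidly decreasing pulse, $\chi$ is simply $\psi$ with its tails removed, after a translation.

Condition (6) holds for all $j$ if the function is analytic and bounded by $B$ within the distance $1/B$ of $I$. By Bernstein's inequality, it also holds for a signal bounded by $B$ with Fourier spectrum in $[-B,B]$. We therefore call $n=LB$ the time–bandwidth product. We assume $n\ge4$ and put
$$\lambda=\ln(n/\varepsilon),\qquad P=k\,n\,(n/\varepsilon)^{1/k}. \tag{7}$$
As a function of $k$, $P$ is smallest at $k=\lambda$, so we restrict ourselves to $1\le k\le\lambda$. Note that $P\ge\lambda$ and $\ln P=O(\lambda)$. All constants implied by the symbol $O$ in Sect. 4 are absolute.

Let $m=2^J$ be the least power of two with $m\ge4n(n/\varepsilon)^{1/k}$. We divide $I$ into $m$ cells of width $h=L/m$ with end points $x_j=jh$. Then
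$$Bh\le\tfrac14,\qquad n(Bh)^k\le\tfrac{\varepsilon}{4},\qquad km<8P,\qquad J=O(\lambda). \tag{8}$$

In each cell we interpolate $\chi$ at $k$ distinct points by a polynomial of degree less than $k$, and we call the result $\chi_h$. By the Hermite–Genocchi formula, the divided differences of order $j$ are bounded by $B^{j+1}$. Newton's formula then gives $|\chi-\chi_h|\le B(Bh)^k$, so that
$$\|\chi-\chi_h\|_1\le\varepsilon/4. \tag{9}$$
It also shows that the polynomial of the cell starting at $x_j$ is bounded by $B\sum_l(3Bh)^l\le4B$ in the complex disc $|x-x_j|\le2h$.

## 3. Stability of the Number of Solitons

### 3.1 Perturbations of small area

Let $\psi$ and $\varphi$ be two pulses and let $\xi$ be real. We start from the usual comparison formula for unitary evolutions,
$$(Y_\psi^{-1}Y_\varphi)_x=Y_\psi^{-1}(U_\varphi-U_\psi)Y_\varphi .$$
The right-hand side is $|\varphi-\psi|$ times a unitary matrix. Thus the first column of $Y_\psi^{-1}Y_\varphi$ traces a curve of length $\|\varphi-\psi\|_1$ on the unit sphere of $\mathbb C^2$. Multiplication by $Y_\psi(+\infty)$ is an isometry of this sphere, so the geodesic distance satisfies
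$$\mathrm{dist}\big((a_\psi,b_\psi),(a_\varphi,b_\varphi)\big)\le\|\varphi-\psi\|_1 . \tag{10}$$
In particular, $\|\varphi-\psi\|_1$ bounds the differences of the coefficients $a$ and of the coefficients $b$. Integrating the comparison formula shows that it also bounds the difference of the transfer matrices across any interval.

The distance from $(a,b)$ to the great circle $\{(0,e^{i\vartheta})\}$ is $\arccos|b|=\arcsin|a|$. Therefore $\arcsin|a(\xi)|$ changes by at most $\|\varphi-\psi\|_1$, and
$$|\rho(\varphi)-\rho(\psi)|\le\|\varphi-\psi\|_1 . \tag{11}$$

Suppose that $\|\varphi-\psi\|_1<\rho(\psi)$. By Eq. (11), no pulse on the segment from $\psi$ to $\varphi$ has a real zero of $a$. By Eq. (10), $a$ varies continuously along the segment, uniformly in $\xi$. The winding number in Eq. (4) is therefore constant, and $N(\varphi)=N(\psi)$.

### 3.2 Perturbations beyond the critical area

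Separated pulses are known to create solitons by interference [7,18]. We use this mechanism to show that the above bound cannot be improved for any pulse.

Let $\psi_1$ and $\psi_2$ have compact supports. If $D$ is so large that $\psi_2(x-D)$ lies to the right of $\psi_1$, multiplication of the two scattering matrices shows that $\psi_1(x)+\psi_2(x-D)$ has
$$a=a_1a_2-e^{2i\xi D}\,b_1\bar b_2,\qquad \bar b_2(\xi)=b_2(\xi^*)^*. \tag{12}$$
By analyticity this holds for all complex $\xi$. We take
$$\psi_2(x)=\gamma(x)e^{2i\xi_0x},\qquad 0\le\gamma\in C_c^\infty,\qquad \int\gamma\,dx=\alpha, \tag{13}$$
with $\xi_0$ real. At $\xi=\xi_0$ the matrices $U(x)$ of this pulse commute, which gives $a_2=\cos\alpha$ and $b_2=i\sin\alpha$.

Now let $\delta>\rho(\psi)$. Choose $\psi_1\in C_c^\infty$ such that $\eta=\|\psi-\psi_1\|_1$ satisfies $\rho(\psi)+2\eta<\delta$. We may assume that $\rho_1=\rho(\psi_1)<\pi/2$. Indeed, otherwise $b_1\equiv0$, and by Eq. (12) we can lower $\rho_1$ by appending an arbitrarily weak pulse of the form (13).

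By Eq. (11), $\rho_1<\delta-\eta$. We choose $\xi_0$ with $|a_1(\xi_0)|=\sin\rho_1$ and an area $\alpha$ with
$$\rho_1<\alpha<\min(\pi/2,\ \delta-\eta).$$
The pulse $\varphi=\psi_1+\psi_2(\cdot-D)$ then satisfies $\|\varphi-\psi\|_1<\delta$ for every $D$.

The function $F=a_1a_2/(b_1\bar b_2)$ is analytic near $\xi_0$, is not identically zero, and satisfies
$$|F(\xi_0)|=\frac{\tan\rho_1}{\tan\alpha}<1 .$$
Hence there is a closed disc $|\xi-\xi_1|\le R$ with real center on which $F$ is analytic and $0<|F|<1$. Fix a branch of $\ln F$ on it, and let $D>\max|\ln F|/R$. For each integer $l$ with $|\pi l/D-\xi_1|\le R/2$, Rouché's theorem gives a solution in the disc of
$$\xi=\frac{\pi l}{D}+\frac{\ln F(\xi)}{2iD}.$$
Different $l$ give different solutions. Each is a zero of the function (12), and its imaginary part is $-\ln|F|/(2D)>0$. Thus $N(\varphi)\ge RD/\pi-1$ for all large $D$. We have proved the following.

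**Theorem 1.** *Let $\psi$ be any pulse.*

1. *If $\|\varphi-\psi\|_1<\rho(\psi)$, then $N(\varphi)=N(\psi)<\infty$.*
2. *If $\delta>\rho(\psi)$, then $N(\varphi)$ is unbounded on the pulses $\varphi\in C_c^\infty$ with $\|\varphi-\psi\|_1<\delta$.*

*Consequently,*
$$\inf\{\|\varphi-\psi\|_1:\ N(\varphi)\ne N(\psi)\}=\arcsin\min_{\xi\in\mathbb R}|a(\xi)| .$$

The last formula also covers $N(\psi)=\infty$, because compactly supported pulses have finite $N$.

## 4. New Counting Method

We evaluate Eq. (4) for $\chi$ and transfer the result to $\psi$ by Theorem 1. The real axis is divided at $\pm\Omega$, where
$$\Omega=4k/h\ge16kB .$$
We count operations in exact arithmetic, with unit cost for arithmetic operations, comparisons and elementary functions.

### 4.1 Large values of the spectral parameter

Let $a(x,\xi)$ and $b(x,\xi)$ be the coefficients of $\chi$ restricted to $[0,x]$. We show that $b(x,\xi)$ is small for real $|\xi|\ge\Omega$. The tool is an iteration in shrinking norms, as in exponential averaging [19].

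The ratio $w=\Psi_2/\Psi_1$ obeys the Riccati equation
$$w'=2i\xi w+i\chi-i\chi^*w^2 . \tag{14}$$
For $0\le j\le k$ we introduce
$$\|f\|_{(j)}=\sum_{l=0}^{k-j}\frac{r_j^{\,l}}{l!}\max_I|f^{(l)}|,\qquad r_j=\frac{1-j/k}{2B}.$$
These norms are submultiplicative, do not increase with $j$, and dominate the maximum norm. Condition (6) gives $\|\chi\|_{(0)}\le2B$. The inequality $l\,r_j^{l-1}(r_{j-1}-r_j)\le r_{j-1}^l$ gives
$$\|f'\|_{(j)}\le2kB\,\|f\|_{(j-1)} .$$

Define $w_0=0$ and
$$2i\xi w_{j+1}=w_j'-i\chi+i\chi^*w_j^2 .$$
The differences $u_j=w_{j+1}-w_j$ satisfy $u_0=-\chi/(2\xi)$ and
$$2i\xi u_j=u_{j-1}'+i\chi^*(w_j+w_{j-1})u_{j-1}.$$
With $\kappa=2kB/|\xi|\le1/8$, we claim that
$$\|u_j\|_{(j)}\le\kappa^jB/|\xi|\qquad(0\le j\le k). \tag{15}$$
This is clear for $j=0$. If it holds for all indices below $j$, then $\|w_j\|_{(j)}$ and $\|w_{j-1}\|_{(j)}$ are at most $8B/(7|\xi|)\le1/14$. Hence
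$$\|u_j\|_{(j)}\le\frac{2kB+2B/7}{2|\xi|}\,\|u_{j-1}\|_{(j-1)}\le\kappa\,\|u_{j-1}\|_{(j-1)},$$
which proves the claim.

The function $w=w_k$ satisfies Eq. (14) with the additional term $2i\xi u_k$ on the right. This term has modulus at most $2B\kappa^k$. Since $|w|\le1/14$, the real-linear equation
$$iv-iv^*w^2=2i\xi u_k$$
has a continuous solution $v$ with $|v|\le3B\kappa^k$. Thus $w$ solves the Riccati equation of the pulse $\chi+v$ exactly.

It follows that the transfer matrix of $\chi+v$ across $[0,x]$ maps $(1,w(0))^{\mathrm T}$ to $c\,(1,w(x))^{\mathrm T}$ for some $c$. Unitarity gives $|c|^2\le1+|w(0)|^2$. The second component then yields
$$|T_{21}|\le|w(0)|+|c|\,|w(x)|\le3B/|\xi| .$$
Returning to $\chi$ by Eq. (10), we obtain
$$|b(x,\xi)|\le\frac{3B}{|\xi|}+3n\Big(\frac{2kB}{|\xi|}\Big)^k\le\frac3{16}+\frac{3\varepsilon}8<\frac14 . \tag{16}$$
Here we used $\kappa\le Bh/2$ and Eq. (8).

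In particular, $|a(x,\xi)|>0.96$ for $x\in I$ and $|\xi|\ge\Omega$. Let $\theta(x,\xi)$ be the continuous argument of $a(x,\xi)$ with $\theta(0,\xi)=0$. Since $|a_x|=|\chi||b|$, we have
$$|\theta_x|\le B|b|/|a|\le B/3 . \tag{17}$$
Equations (16) and (17) also show that $\theta(L,\xi)\to0$ as $|\xi|\to\infty$. If $a_\chi$ has no real zero, Eq. (4) therefore becomes
$$2\pi N(\chi)=\theta(L,-\Omega)+\Delta_{[-\Omega,\Omega]}\arg a_\chi-\theta(L,\Omega). \tag{18}$$
The two outer terms can be large. They account exactly for the winding outside the window, and each is obtained by one sweep in $x$.

### 4.2 Scattering data in the spectral window

Put $\zeta=\xi/\Omega$ and
$$\tau=\frac{\varepsilon}{8m^4},\qquad q=15k+\lceil\log_2(1/\tau)\rceil=O(\lambda).$$
We approximate the transfer matrices of $\chi_h$ on $-1\le\zeta\le1$ by polynomials in $\zeta$, stored in the Chebyshev basis.

In one cell, write $x=x_j+hs$ and $hS=\sum_{i<k}S_is^i$. The matrix $S_0$ is linear in $\zeta$, and the other $S_i$ are constant. The transfer matrix from $x_j$ to $x$ is $\sum_lE_ls^l$, where
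$$E_0=1,\qquad (l+1)E_{l+1}=\sum_{0\le i\le\min(l,k-1)}S_iE_{l-i}.$$
The matrix $E_l$ has degree at most $l$ in $\zeta$.

For complex $|s|\le2$, Sect. 2.2 gives $\|hS\|\le4k+1\le5k$. The series is thus bounded there by $e^{10k}<2^{15k}$, and Cauchy's estimate gives $\|E_l\|\le2^{15k-l}$. Consequently the *cell polynomial* $E_0+\dots+E_q$ approximates the transfer matrix of the cell within $\tau$. It costs $O(kq^2)$ operations, including the interpolation. All cells together cost $O(P\lambda^2)$.

We multiply the cell polynomials in a binary tree, as in Refs. 9, 11 and 12. To keep the cost almost linear while the order grows, we reduce the degree after each product.

Consider a block of $2^l$ cells, and the ellipse in the $\zeta$ plane with foci $\pm1$ and semiaxes $5/4$ and $3/4$. By Eq. (3), the transfer matrix of the block is bounded inside this ellipse by $e^{3k2^l}<2^{5k2^l}$. Its $j$th Chebyshev coefficient therefore has norm at most $2\cdot2^{5k2^l-j}$ [20, Theorem 8.1]. So the matrix is within $\tau$ of a polynomial of degree
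$$d_l=5k2^l+q .$$

Let $V_l$ be the de la Vallée Poussin filter, which multiplies the $j$th Chebyshev coefficient by $\min\{1,\max(0,2-j/d_l)\}$. It preserves polynomials of degree $d_l$. It is twice one Fejér mean minus another, so its norm is at most $3$ in the maximum norm. Hence it changes the exact matrix of the block by at most $4\tau$.

For each block we multiply the polynomials of its two halves and apply $V_l$. The exact matrices are unitary. The largest error $e_l$ at level $l$ therefore satisfies $e_0\le\tau$ and, as long as $e_{l-1}\le1$,
$$e_l\le3(2e_{l-1}+e_{l-1}^2)+4\tau\le9e_{l-1}+4\tau .$$
By induction, $e_l\le(3\cdot9^l-1)\tau/2\le2m^4\tau=\varepsilon/4$.

Level $l$ contains $m2^{-l}$ products of degree $O(k2^l+\lambda)$. By the fast Fourier transform (FFT), it costs $O(km\lambda+m2^{-l}\lambda^2)$. The sum over all levels is $O(P\lambda^2)$.

The result is a matrix polynomial $\Pi(\zeta)$ of degree at most $d=2d_J=O(P)$. Combining the bound on $e_J$ with Eqs. (9) and (10), we find for $-\Omega\le\xi\le\Omega$
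$$|e^{i\xi L}\Pi_{11}-a_\chi|\le\frac\varepsilon2,\qquad |e^{-i\xi L}\Pi_{21}-b_\chi|\le\frac\varepsilon2 . \tag{19}$$

### 4.3 Evaluation of the winding number

Sampling the phase on a grid could miss a rapid turn near a small value of $|a|$. We avoid this by using local polynomials and Sturm sequences.

The function $G(\vartheta)=\Pi_{11}(-\cos\vartheta)$ is a trigonometric polynomial of degree at most $d$ with $|G|\le2$. Bernstein's inequality gives $|G^{(j)}|\le2d^j$. We divide $[0,\pi]$ into $O(d)$ equal pieces of length at most $1/d$, their number being a power of two.

On each piece, the Taylor polynomial of degree $q$ at the left end has error at most $2/(q+1)!\le\tau$. All these polynomials are obtained from $q+1$ FFTs. We add to each a linear term that vanishes at the left end and makes the polynomial agree with $G$ at the right end. This yields a continuous function $\tilde G$ with $|\tilde G-G|\le2\tau\le\varepsilon/4$. With $\xi=-\Omega\cos\vartheta$ and $\tilde a=e^{i\xi L}\tilde G$, we have
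$$|\tilde a-a_\chi|\le\tfrac34\varepsilon,\qquad|\tilde a-a_\psi|\le\tfrac74\varepsilon . \tag{20}$$

We now test whether
$$|\tilde G|^2-4\varepsilon^2>0\quad\text{on }[0,\pi]. \tag{21}$$
On each piece this is a sign test for a real polynomial of degree at most $2q$. Sturm's theorem decides it in $O(q^2)$ operations.

If the test fails, then $\min|a_\psi|\le15\varepsilon/4$. Hence $\rho(\psi)<4\varepsilon$, and we report this fact.

If the test succeeds, then $|a_\chi|>5\varepsilon/4$ in the window, while $|a_\chi|>0.96$ outside it. Thus $\rho(\chi)>\varepsilon\ge\|\psi-\chi\|_1$, and Theorem 1 gives $N(\psi)=N(\chi)$. It remains to evaluate the three terms of Eq. (18).

On a given piece, multiply $\tilde G$ by a constant so that its real part is nonzero at both ends. The increment of $\arg\tilde G$ is the difference of the end values of $\arctan(\mathrm{Im}\,\tilde G/\mathrm{Re}\,\tilde G)$, minus $\pi$ times the Cauchy index of this quotient. A Sturm sequence gives the index in $O(q^2)$ operations [21]. Summing over the pieces and adding $2\Omega L$, we obtain $W=\Delta_{[-\Omega,\Omega]}\arg\tilde a$. Equations (20) and (21) give $|a_\chi/\tilde a-1|<3/8$, so
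$$\big|W-\Delta_{[-\Omega,\Omega]}\arg a_\chi\big|\le2\arcsin\tfrac38<1 . \tag{22}$$

For the outer terms, we evaluate the cell polynomials at $\zeta=\pm1$ and multiply them successively. The error of each partial product is at most $(1+\tau)^m-1\le\varepsilon/4$. Together with Eq. (9), this gives numbers $z_j$ with $z_0=1$ and $|z_j-a(x_j,\pm\Omega)|\le\varepsilon/2$.

Let $\mathrm{Arg}$ denote the principal value. The phase errors $\beta_j=\mathrm{Arg}\,(z_j/a(x_j,\pm\Omega))$ satisfy $|\beta_j|\le\varepsilon$. By Eq. (17), $\theta$ changes by at most $1/12$ across a cell. Therefore
$$\mathrm{Arg}\frac{z_{j+1}}{z_j}=\theta(x_{j+1},\pm\Omega)-\theta(x_j,\pm\Omega)+\beta_{j+1}-\beta_j .$$
The errors telescope, and the sum $\Theta_\pm$ of these principal values is within $\varepsilon$ of $\theta(L,\pm\Omega)$. Equations (18) and (22) finally give
$$N(\psi)=\text{the integer nearest to }\frac{\Theta_-+W-\Theta_+}{2\pi}. \tag{23}$$
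Every step of this subsection costs $O(P\lambda^2)$. We summarize the result.

**Theorem 2.** *Under the assumptions of Sect. 2.2, the method uses fewer than $8P$ samples and $O(P\lambda^2)$ operations. It represents $a_\psi$ and $b_\psi$ on $[-\Omega,\Omega]$ with uniform error at most $3\varepsilon/2$. It then either returns the exact value of $N(\psi)$ or correctly reports that $\rho(\psi)<4\varepsilon$.*

*If Eq. (6) holds for all $j$, the choice $k=\lfloor\lambda\rfloor$ gives $O(n\ln(n/\varepsilon))$ samples and $O(n\ln^3(n/\varepsilon))$ operations.*

The value of $\rho$ need not be known beforehand. For any pulse with $\rho>0$, we may halve $\varepsilon$ repeatedly and update $\chi$. A count is returned at the latest when $\varepsilon\le\rho/4$.

### 4.4 Optimality

Consider any deterministic procedure for pulses $\psi=\chi$ satisfying Eq. (6). It may choose its sampling points adaptively. We call it *certifying* if it never returns a wrong count and always returns a count when $\rho\ge4\varepsilon$. Following the usual adversary argument [22], we hide a perturbation between its sampling points.

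Let $\chi_0$ be the positive box on $I$ with area $\pi/2-4\varepsilon$. Its height is less than $B/2$, since $n\ge4$. Comparison with the zero pulse in Eq. (11) and Theorem 1 gives $\rho(\chi_0)\ge4\varepsilon$ and $N(\chi_0)=0$. The procedure must therefore return $0$, after sampling at some points $y_1,\dots,y_M$ of $I$.

For $\mu\ge1$, define on $I$
$$g(x)=\frac{B}{2\mu^k}\prod_{i=1}^M\tanh^2\frac{\pi\mu B(x-y_i)}{4}.$$
Each factor has modulus at most $1$ for $|\mathrm{Im}\,x|\le1/(\mu B)$. Cauchy's estimate gives $|g^{(j)}|\le j!B^{j+1}/2$ for $j\le k$. Thus $\chi_0+cg$ satisfies Eq. (6) for $0\le c\le1$, and it has the same samples as $\chi_0$.

Using $\int_{\mathbb R}\ln\tanh^2y\,dy=-\pi^2/2$ and Jensen's inequality, we find
$$\int_Ig\,dx\ge\frac{n}{2\mu^k}\exp\Big(-\frac{2\pi M}{\mu n}\Big). \tag{24}$$
Suppose that the right-hand side exceeds $4\varepsilon$. Then some $\chi_0+cg$ has area between $\pi/2$ and $\pi$. For this nonnegative pulse, $a(0)$ is the cosine of the area and is negative. Moreover, $a$ is real on the imaginary axis and tends to $1$ there. So the pulse has a soliton, although the procedure returns $0$. This contradiction shows that
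$$M\ge\frac{\mu n}{2\pi}\,(\lambda-\ln8-k\ln\mu).$$

Since $\lambda\ge\ln80$, we have $\lambda-\ln8\ge\lambda/2\ge k/2$. We may therefore take $\ln\mu=(\lambda-\ln8)/k-1/2$, which gives
$$M\ge\frac{\mu nk}{4\pi}\ge\frac{P}{32\pi\sqrt e}.$$
For $\mu=1$, the perturbed pulses satisfy Eq. (6) for all $j$, and we obtain $M\ge n\lambda/(4\pi)$.

**Theorem 3.** *In the worst case, every certifying procedure needs at least $P/170$ samples. On the class where Eq. (6) holds for all $j$, it needs at least $n\ln(n/\varepsilon)/(4\pi)$ samples.*

Thus the sample count in Theorem 2 is optimal up to an absolute constant, uniformly in $k$, $n$ and $\varepsilon$. The operation count is optimal up to a factor $O(\lambda^2)$.

## 5. Applications

### 5.1 Sech-type and Gauss-type wave packets

For $\psi=A\,\mathrm{sech}\,x$ with $A>0$, it is known that $|b(\xi)|=|\sin\pi A|/\cosh\pi\xi$. If $A$ is not a half-integer, $N$ is the integer nearest to $A$ [4]. Hence
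$$\rho=\pi\,\mathrm{dist}\big(A,\ \mathbb Z+\tfrac12\big).$$
Every complex perturbation of smaller area preserves the count. Likewise, every reflectionless pulse has $\rho=\pi/2$, whatever the number and the positions of its solitons.

We can compare the Gaussian $\psi_G=2e^{-\pi x^2/2}$ of Ref. 7 with the single soliton $2\,\mathrm{sech}\,2x$. Their areas are $2\sqrt2$ and $\pi$. Both lie above $2e^{-2x^2}$, whose area is $\sqrt{2\pi}$. Their $L^1$ distance is therefore at most
$$\pi+2\sqrt2-2\sqrt{2\pi}<0.96 .$$
By Theorem 1, every pulse within the distance $0.6$ of $\psi_G$ produces exactly one soliton. No assumption on its phase or its number of peaks is needed.

These profiles are bounded in a strip and decay at least exponentially, so we may take $L=O(\ln(1/\varepsilon))$. Theorem 2 then gives the accuracy $\varepsilon$ in $O(\ln^4(1/\varepsilon))$ operations. A scheme of fixed order $p$ generally requires of the order of $\varepsilon^{-1/p}$ samples.

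### 5.2 Double-peaked pulses

Consider two pulses on disjoint intervals with radii $\rho_1$ and $\rho_2$. On the real axis,
$$|a_1a_2|-|b_1b_2|\ge\sin\rho_1\sin\rho_2-\cos\rho_1\cos\rho_2=-\cos(\rho_1+\rho_2).$$
If $\rho_1+\rho_2>\pi/2$, Eq. (12) shows that $a$ and $a_1a_2$ have the same winding number. The numbers of solitons then add, for every separation and every relative phase.

Each peak $1.5\,\mathrm{sech}\,4x$ used in Ref. 7 is a rescaling of the case $A=3/8$ and has $\rho=\pi/8$. These peaks are far from satisfying the criterion, which is consistent with the dependence on the relative phase found there.

### 5.3 External potentials and loss

Theorem 1 also gives information when integrability is broken. Let $\psi(\cdot,t)$ be a $C^1$ curve of Schwartz functions that solves
$$i\psi_t=-\psi_{xx}-2|\psi|^2\psi+f(x,t).$$
The term $f$ may represent a trapping potential acting on $\psi$, a loss, or a driving field.

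For fixed real $\xi$, the Neumann series shows that $(a,b)$ is a differentiable function of $\psi\in L^1$. By Eq. (10), its derivative has norm at most $1$. The unforced part of the equation contributes $(0,-4i\xi^2b)$ to the time derivative. Therefore $(a,e^{4i\xi^2t}b)$ moves on the unit sphere with speed at most $\|f(\cdot,t)\|_1$. As in Sect. 3.1, $\rho$ stays positive and $N$ stays constant as long as
$$\int_0^t\!\!\int|f|\,dx\,dt'<\rho(\psi(\cdot,0)). \tag{25}$$

This threshold is exact for every Schwartz initial pulse $\psi_0$. Take $\varphi$ from part 2 of Theorem 1 with $N(\varphi)\neq N(\psi_0)$. Move linearly from $\psi_0$ to $\varphi$ during a time $t_0$, and define $f$ by the equation. The left-hand side of Eq. (25) then tends to $\|\varphi-\psi_0\|_1$ as $t_0\to0$. Hence $\rho$ is also the infimum of the total forcing that can change the number of solitons.

## 6. Summary and Discussion

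We have shown that the single quantity $\rho=\arcsin\min|a|$ governs the prediction of the number of solitons. It is the exact tolerance to errors in the initial pulse and to external forcing. When $\rho>0$, the number can be certified in almost linear time. The number of samples, $\Theta(kn(n/\varepsilon)^{1/k})$ at tolerance $\varepsilon$, cannot be reduced by more than a constant factor. When $\rho=0$, Theorem 1 shows that no approximation in $L^1$, however accurate, determines the number.

The results are analytical, and we report no numerical experiments. The operation counts refer to exact arithmetic and presuppose known bounds on the smoothness and on the tails. Rounding errors, particularly in the Sturm sequences, have not been analyzed. The method counts the eigenvalues but does not locate them. It remains open whether the factor $\ln^2(n/\varepsilon)$ in the operation count can be reduced.
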